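\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Zador's theorem for the Bregman divergence\\ of an arbitrary convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Zador's formula for $L^r$-optimal quantization with respect to the Bregman divergence of an arbitrary convex function, with no smoothness or strict convexity. It holds for every compactly supported distribution, and we give a necessary and sufficient condition for it in general. We also characterize the moment conditions that imply it. This covers the Kullback--Leibler and Itakura--Saito divergences when the support reaches the singularity, a case left open by Boutoille and Pag\`es. For the Itakura--Saito divergence near its singularity, and for the Euclidean norm, the necessary and sufficient condition is an explicit count of dyadic cubes.
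\end{abstract}

\section{Introduction}

Clustering replaces a distribution of data by finitely many representatives. For counts, proportions or spectra, the loss is often measured by a Bregman divergence
\[
\phi_F(x,a)=F(x)-F(a)-\langle\nabla F(a),x-a\rangle ,
\]
where $F$ is convex on an open convex set $U\subset\R^d$ (see \cite{Ban}). Let $e_{r,n}(P,\phi_F)^r$ be the infimum of $\int\min_{a\in\Gamma}\phi_F(x,a)^{r/2}P(\mathrm{d}x)$ over sets $\Gamma\subset U$ of at most $n$ points. Let $h$ be the density of the absolutely continuous part of $P$. We say that \emph{Zador's formula holds} if
\begin{equation}\label{Z}\tag{Z}
\lim_{n\to\infty}n^{r/d}e_{r,n}(P,\phi_F)^r=Q_r(\phi_F,P):=2^{-r/2}Q_r([0,1]^d)\big\|\det(\nabla^2F)^{\frac r{2d}}h\big\|_{\frac d{d+r}}<\infty ,
\end{equation}
where $Q_r([0,1]^d)$ is the Euclidean quantization constant of the unit cube.

Following Liu and Belkin \cite{LB}, Boutoille and Pag\`es \cite{BP} proved \eqref{Z} when $F$ is $C^2$ with positive definite Hessian. They assume either that $P$ has compact support in $U$, or that $\nabla^2F$ is bounded on a convex neighbourhood of the support and $P$ has a moment of order $r+\delta$. They point out three limitations. The Hessian may not degenerate. It may not blow up on the support, which excludes $x\log x$ and $-\log x$ when $0\in{\rm supp}(P)$. Finally, it is open whether a moment of order $r$ suffices for radial distributions, as in the results of \cite{LP23} for norms.

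The aim of this paper is to find the exact range of validity of \eqref{Z}. Our results hold for all $d\ge1$ and $r>0$, with $\nabla^2F$ understood in Alexandrov's sense.
\begin{itemize}
\item For \emph{every} convex $F$, the lower bound in \eqref{Z} holds for every $P$, and \eqref{Z} holds for every $P$ with compact support in $U$. In general \eqref{Z} is equivalent to a tail inequality that involves one codeword at a time (Theorem~\ref{main}).
\item We characterize the weights whose integrability implies \eqref{Z} (Theorem~\ref{weights}). For instance, it is always enough that $(1+|X|)(1+|\nabla F(X)|)$ have a moment of order $>r/2$, where $X$ has law $P$. The singularity of $x\log x$ needs no assumption, and that of $-\log x$ is governed by a sharp integral test.
\item In the Euclidean case, and in the Itakura--Saito case with bounded support, the criterion becomes a count of dyadic cubes (Theorem~\ref{cubes}). For radial distributions, the Euclidean results with finite limit carry over when the Hessian is bounded, but a moment of order $r$ alone is not enough (Proposition~\ref{radial}).
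\end{itemize}

Bregman quantization is the approximation of $F$ by a maximum of $n$ tangent affine functions, so it is close to the approximation of convex bodies by circumscribed polytopes. The asymptotic formula for that problem is due to Gruber \cite{Gr} for $C^2$ bodies of positive curvature. B\"or\"oczky \cite{Bo} allowed the curvature to vanish, and Ludwig \cite{Lu} removed smoothness for planar bodies. Ba\^eta \cite{Ba} proved the functional version for Lipschitz $C^2$ functions with positive definite Hessian on a bounded domain, with a continuous positive density. We need none of these regularity assumptions.

The main difficulty is that $P$ may charge the null set where $F$ has no second order expansion. We handle it by a random quantization lemma (Lemma~\ref{key}), in which half of the codewords are drawn by position and half by slope. The idea of playing these two choices against each other through the Mahler volume is due to Arya, da Fonseca and Mount \cite{AFM}, who used it for uniform approximation on convex domains. For the tails we use the greedy recursion of Luschgy and Pag\`es \cite{LP15} (see also \cite{ELP}) and the truncation argument of Graf and Luschgy \cite{GL}. The Bregman firewall lemma of \cite{BP} is not needed.

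Section~\ref{sec:def} contains definitions and background, and Section~\ref{sec:res} the general results. These are proved in Sections~\ref{sec:proof} and~\ref{sec:weights}. Section~\ref{sec:cubes} treats the dyadic criterion and radial distributions. The random quantization lemma is proved in an appendix.

\section{Definitions and background}\label{sec:def}

\subsection{Quantization with respect to a convex function}

Throughout, $U\subset\R^d$ is nonempty, open and convex, $F:U\to\R$ is convex, $r>0$, and
\[
p=\frac r2,\qquad s=\frac rd,\qquad \theta=\frac d{d+r}=\frac1{1+s}.
\]
Lebesgue measure is $\lambda_d$. The letters $\mu,\nu$ denote finite Borel measures on $U$, and $\mu_{|A}$ is the restriction of $\mu$ to $A$. We write $h$ for the density of the absolutely continuous part of the measure being quantized, and $K^c=U\setminus K$. Constants $C$ may change from line to line.

\begin{definition}
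A \emph{codeword} is a pair $c=(a,y)$ with base point $a\in U$ and $y\in\partial F(a)$. A \emph{quantizer} is a finite set $\Gamma$ of codewords. We set
\[
\phi(x,c)=F(x)-F(a)-\langle y,x-a\rangle,\quad \phi(x,\Gamma)=\min_{c\in\Gamma}\phi(x,c),\quad
D_n(\mu)=\inf_{1\le|\Gamma|\le n}\int\phi(\cdot,\Gamma)^p\dd\mu ,
\]
and $e_{r,n}(P,\phi_F)=D_n(P)^{1/r}$. A \emph{Bregman ball of height $t$} is a set $\{x\in U:\phi(x,c)\le t\}$.
\end{definition}

For differentiable $F$ a codeword is just a point of $U$, and this is the error studied in \cite{BP}.

We use Alexandrov's theorem in the form \cite[Theorem 14.25]{Vi}. There is a Borel set $\mathcal A\subset U$ with $\lambda_d(U\setminus\mathcal A)=0$, and a Borel field $H=\nabla^2F$ of positive semidefinite matrices on $\mathcal A$, such that for $x\in\mathcal A$, as $v\to0$,
\begin{gather*}
F(x+v)=F(x)+\langle\nabla F(x),v\rangle+\tfrac12\langle H(x)v,v\rangle+o(|v|^2),\\
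\sup_{y\in\partial F(x+v)}|y-\nabla F(x)-H(x)v|=o(|v|).
\end{gather*}
This defines $Q_r(\phi_F,\mu)\in[0,\infty]$. Put $\zeta=(2^{-p}Q_r([0,1]^d))^\theta$, $\Delta(S)=(\det S)^{s\theta/2}$ and
\[
q(\mu)=Q_r(\phi_F,\mu)^\theta=\zeta\int\Delta(H)h^\theta\dd\lambda_d,\qquad
\bar q(\mu)=\Big(\limsup_n n^sD_n(\mu)\Big)^\theta .
\]

\begin{lemma}[First properties]\label{basic}
$(a)$ If $c=(a,y)$ and $c'=(a',y')$ are codewords and $a'$ lies strictly between $x$ and $a$, then $\phi(x,c')\le\phi(x,c)$.

$(b)$ Let $\Omega\subset U$ be compact and convex, and let $\ell$ be affine with $\ell\le F$ on $\Omega$. Some codeword $c$ with base point in $\Omega$ satisfies $\phi(\cdot,c)\le F-\ell$ on $\Omega$.

$(c)$ For $x\in\mathcal A$, we have $\phi(x,(a,y))=\frac12\langle H(x)(a-x),a-x\rangle+o(|a-x|^2)$ as $a\to x$, uniformly in $y\in\partial F(a)$.

$(d)$ $D_n(\mu+\nu)\ge D_n(\mu)+D_n(\nu)$ and $\bar q(\mu+\nu)\le\bar q(\mu)+\bar q(\nu)$.
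\end{lemma}

\begin{proof}
$(a)$ The affine function $\phi(\cdot,c)-\phi(\cdot,c')$ is $\le0$ at $a$ and $\ge0$ at $a'$, hence $\ge0$ at $x$.

$(b)$ Let $a$ minimize $F-\ell$ on $\Omega$. The optimality condition \cite[Theorem 27.4]{Ro} gives $y\in\partial F(a)$ with $\langle y-\nabla\ell,x-a\rangle\ge0$ on $\Omega$. Hence $F(a)+\langle y,x-a\rangle\ge\ell(x)$ on $\Omega$.

$(c)$ Insert the two expansions, with $v=a-x$, in the definition of $\phi$.

$(d)$ The first inequality is clear. For the second, let $\alpha>\bar q(\mu)$ and $\beta>\bar q(\nu)$. Give $\lfloor n\alpha/(\alpha+\beta)\rfloor$ codewords to $\mu$ and $\lfloor n\beta/(\alpha+\beta)\rfloor$ to $\nu$. This yields $\limsup_n n^sD_n(\mu+\nu)\le(\alpha+\beta)^{1+s}$.
\end{proof}

\subsection{The classical Zador theorem}

For a positive definite matrix $S$, write $|v|_S^2=\langle Sv,v\rangle$ and
\[
D_n(\mu,S)=\inf_{A\subset\R^d,\,1\le|A|\le n}\int\min_{a\in A}\big(\tfrac12|x-a|_S^2\big)^p\mu(\mathrm{d}x).
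\]

\begin{theorem}[{\cite[Theorem 6.2]{GL}; see \cite{LP23} for $r<1$}]\label{classical}
If $\mu$ has bounded support, then
\[
\lim_n\big(n^sD_n(\mu,S)\big)^\theta=\zeta\,\Delta(S)\int h^\theta\dd\lambda_d<\infty .
\]
\end{theorem}

This is the Euclidean statement after the change of variables $x\mapsto S^{1/2}x$.

\section{Asymptotic analysis of the quantization error}\label{sec:res}

\subsection{A Zador theorem for every convex function}

Fix a quantizer $\Gamma_0$ and write $\phi_0=\phi(\cdot,\Gamma_0)$. Let $\int\phi_0^p\dd\mu<\infty$. For a Borel function $g$ with $0\le g\le\phi_0$, set
\[
I(g)=\int g^p\dd\mu,\qquad m(g)=\sup_c\int_{\{x:\,\phi(x,c)\le g(x)\}}g^p\dd\mu .
\]
Think of $g(x)$ as a tolerance at $x$. Then $m(g)$ is the largest part of $I(g)$ that one codeword can serve within tolerance. With the convention $0/0=0$, define
\[
\kappa(\mu)=\sup_{0\le g\le\phi_0}\frac{I(g)^{1+s}}{m(g)^s}.
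\]

\begin{theorem}[Zador theorem for a convex function]\label{main}
Let $F:U\to\R$ be convex, let $r>0$ and let $P$ be a probability measure on $U$.

\smallskip\noindent
$(a)$ \emph{Lower bound.} $\displaystyle\liminf_n n^{r/d}e_{r,n}(P,\phi_F)^r\ge Q_r(\phi_F,P)$.

\smallskip\noindent
$(b)$ \emph{Compact support.} If $P$ is carried by a compact subset of $U$, then \eqref{Z} holds.

\smallskip\noindent
$(c)$ \emph{General case.} Let $\Gamma_0$ satisfy $\int\phi_0^{r/2}\dd P<\infty$. With $K$ ranging over the compact subsets of $U$, the following are equivalent:
\[
(i)\ \eqref{Z}\text{ holds};\qquad (ii)\ \inf_K\bar q(P_{|K^c})=0;\qquad (iii)\ \inf_K\kappa(P_{|K^c})=0 .
\]
\end{theorem}

\noindent{\bf Remarks.} $\bullet$ No case is left out. If there is no such $\Gamma_0$, all the errors are infinite. If $Q_r(\phi_F,P)=\infty$, the limit is $+\infty$ by $(a)$.

\noindent$\bullet$ Condition $(ii)$ is the analogue of Ayd{\i}n's quantizability condition in metric spaces \cite{Ay}, and its equivalence with $(i)$ is easy once $(a)$ and $(b)$ are known. Condition $(iii)$ involves no optimization over $n$-point quantizers. It is the source of all the explicit criteria below.

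\subsection{Which moment conditions are sufficient?}

Here $\Gamma_0=\{c_0\}$ is a single codeword, with base point $a^0$.

\begin{theorem}[Admissible weights]\label{weights}
Let $F:U\to\R$ be convex. Let $W:U\to[1,\infty)$ be Borel, with $\phi_0\le C_0W$ for some $C_0\ge1$. The following are equivalent.
\begin{itemize}
\item[$(i)$] \eqref{Z} holds for every $P$ such that $\int W^{r/2}\dd P<\infty$.
\item[$(ii)$] There is $A>0$ such that $D_n(\mu)\le A\,n^{-r/d}\int W^{r/2}\dd\mu$ for all $\mu$ and $n\ge1$.
\item[$(iii)$] There is $b>0$ such that, for every $\nu$ and $\ve\in(0,1]$, some codeword $c$ satisfies
\[
\nu\big(\phi(\cdot,c)\le\ve W\big)\ge b\,\ve^{d/2}\nu(U).
\]
\end{itemize}
\end{theorem}

We call such a weight \emph{admissible}. Statement $(ii)$ is a Pierce lemma, and $(iii)$ shows that admissibility does not depend on $r$.

\begin{corollary}[Explicit moment conditions]\label{moments}
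$(a)$ Let $F$ be any convex function, and let $\nabla F(x)$ denote its subgradient of least norm at $x$. Then \eqref{Z} holds as soon as
\[
\E\Big[\big((1+|X|)(1+|\nabla F(X)|)\big)^{\frac r2+\delta}\Big]<\infty\quad\text{for some }\delta>0 .
\]
$(b)$ Let $F(x)=\sum_i f_i(x_i)$ on a product of open intervals $U_i$. Assume that each $f_i$ is $C^2$ and strictly convex, and that $f_i''$ is monotone near each end of $U_i$. Put $\Psi(x)=\big(\int_{a_i^0}^{x_i}\sqrt{f_i''}\big)_{1\le i\le d}$. Let $V\ge1$ be Borel with $\phi_0+|\Psi|^2\le C_0V$, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing with
\begin{equation}\label{test}
\int_1^\infty\frac{\mathrm{d}v}{v\,\psi(v)^{d/2}}<\infty .
\end{equation}
Then \eqref{Z} holds as soon as $\E\big[(V(X)\psi(V(X)))^{r/2}\big]<\infty$.
\end{corollary}

Claim $(a)$ contains the sharp rate of \cite{BP}, since a bounded Hessian gives $|\nabla F(x)|\le C(1+|x|)$. It also applies to every $P$ when $F$ is Lipschitz and $U$ is bounded. The next result limits what can be hoped for.

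\begin{proposition}[An obstruction]\label{obstruction}
Let $O\subset U$ be open and let $W:O\to[1,\infty)$ be continuous, with $\int_O W^{-d/2}\sqrt{\det\nabla^2F}\dd\lambda_d=\infty$. Then some purely atomic $P$ on $O$ satisfies
\[
\int W^{r/2}\dd P<\infty,\qquad Q_r(\phi_F,P)=0,\qquad\limsup_n n^{1/d}e_{r,n}(P,\phi_F)=\infty .
\]
\end{proposition}

\noindent{\bf Remarks.} $\bullet$ \emph{No moment of $\phi_0(X)$ suffices in general.} The literal analogue of the classical assumption would be $\E\,\phi_0(X)^{r/2+\delta}<\infty$. Take $U=(0,\frac12)^d$ and $F(x)=\sum_i f(x_i)$ with $f''(u)=(u\log u)^{-2}$. Since $\int_0^{1/2}uf''(u)\dd u<\infty$, both $F$ and $\phi_0$ are bounded. But $\int_0^{1/2}\sqrt{f''}=\infty$, so Proposition~\ref{obstruction} applies with $W=1$.

\noindent$\bullet$ \emph{The test \eqref{test} is sharp.} Take $F(x)=-\sum_i\log x_i$, so that $\Psi(x)=\log x$ coordinatewise if $a^0=(1,\dots,1)$. Take $V=1+|\log x|^2+\sum_i(x_i-1)_+$, and let $\psi\ge1$ be continuous and nondecreasing. For $W=V\psi(V)$ and $O=(0,1)^d$, the integral in Proposition~\ref{obstruction} equals
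\[
\int_{\R_+^d}\big((1+|u|^2)\psi(1+|u|^2)\big)^{-d/2}\dd u .
\]
It diverges when \eqref{test} fails. So $W$ is admissible if and only if \eqref{test} holds. In particular, bounded support and $\E|\log X|^r<\infty$ do not imply \eqref{Z}.

\bigskip
\noindent{\bf Practitioner's corner.} For $F(x)=\sum_i f(x_i)$ in any dimension, Corollary~\ref{moments}$(b)$ with $\psi$ a small power gives \eqref{Z} under the conditions below, for any $\delta>0$. The support of $P$ is unrestricted.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Divergence & $f(u)$ & $U_i$ & Sufficient condition\\\hline
Kullback--Leibler & $u\log u$ & $(0,\infty)$ & $\E|X|^{r/2+\delta}<\infty$\\
Itakura--Saito & $-\log u$ & $(0,\infty)$ & $\E\big(|X|^{r/2+\delta}+|\log X|^{r+\delta}\big)<\infty$\\
Logistic & $u\log u+(1-u)\log(1-u)$ & $(0,1)$ & none\\
Power & $u^\alpha$, $\alpha>1$ & $(0,\infty)$ & $\E|X|^{\alpha r/2+\delta}<\infty$\\
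Softplus & $\log(1+e^u)$ & $\R$ & $\E|X|^{r/2+\delta}<\infty$\\
Exponential & $e^u$ & $\R$ & $\E\big(|X|+\sum_ie^{X_i}\big)^{r/2+\delta}<\infty$
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\noindent{\sc Step 1} (\emph{Lower bound}). We prove $(a)$ for any finite measure $\mu$. Fix $\eta\in(0,1)$, and let $x\in\mathcal A$ with $\det H(x)>0$. Choose a rational positive definite matrix $S$ such that $H(x)-S$ is positive definite and $\Delta(S)\ge(1-\eta)\Delta(H(x))$. By Lemma~\ref{basic}$(c)$, there is a rational $\rho>0$ such that $\phi(x,c)\ge\frac12|x-a|_S^2$ whenever $|x-a|_S\le\rho$. Lemma~\ref{basic}$(a)$ then gives
\begin{equation}\label{low}
\phi(x,c)\ge\tfrac12\min(|x-a|_S,\rho)^2\quad\text{for every codeword }c=(a,y).
\end{equation}
For fixed $(S,\rho)$, condition \eqref{low} defines a relatively closed set of points $x\in U$. Hence $\mathcal A\cap\{\det H>0\}$ has a countable Borel partition $(E_i)$, with pairs $(S_i,\rho_i)$, such that \eqref{low} and $\Delta(S_i)\ge(1-\eta)\Delta(H)$ hold on $E_i$.

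Take compact sets $K_i\subset E_i$ for $1\le i\le N$. Decreasing $\rho_i$ preserves \eqref{low}, so we may assume that the $\rho_i$-neighbourhoods $O_i$ of $K_i$ for $|\cdot|_{S_i}$ are pairwise disjoint. Let $\gamma_i$ be a finite $\rho_i$-net of $K_i$ for this norm, and put
\[
z_i=\zeta\Delta(S_i)\int_{K_i}h^\theta\dd\lambda_d\ \ge\ (1-\eta)\,q(\mu_{|K_i}).
\]
By Theorem~\ref{classical} there is $k\ge\max_i|\gamma_i|$ such that $D_j(\mu_{|K_i},S_i)\ge(1-\eta)z_i^{1+s}j^{-s}$ for all $j\ge k$ and $i\le N$.

Let $|\Gamma|\le n$, let $A_i$ be the set of its base points in $O_i$, and put $n_i=|A_i|$. Then $\sum_in_i\le n$. By \eqref{low}, for $x\in K_i$,
\[
\phi(x,\Gamma)\ge\tfrac12\min_{a\in A_i\cup\gamma_i}|x-a|_{S_i}^2 .
\]
Integrating and using H\"older's inequality, we get
\[
\int\phi(\cdot,\Gamma)^p\dd\mu\ge(1-\eta)\sum_{i\le N}\frac{z_i^{1+s}}{(n_i+k)^s}\ge(1-\eta)\frac{(\sum_{i\le N}z_i)^{1+s}}{(n+Nk)^s}.
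\]
Thus $\liminf_nn^sD_n(\mu)\ge(1-\eta)^{2+s}\big(\sum_{i\le N}q(\mu_{|K_i})\big)^{1+s}$. Let $K_i$ increase to $E_i$ up to a Lebesgue null set, then let $N\to\infty$ and $\eta\to0$. Monotone convergence proves $(a)$.

\medskip
\noindent{\sc Step 2} (\emph{Sets of small mass or small volume}). The next lemma is proved in the appendix.

\begin{lemma}[Random quantization lemma]\label{key}
Let $\Omega\subset U$ be compact and convex. There is a finite constant $A=A(F,\Omega,r)$ such that, for every compact $K\subset\Omega$ and every $\mu$ carried by $K$,
\[
\limsup_nn^sD_n(\mu)\le A\,\mu(K)\,\lambda_d(K)^{s/2}.
\]
\end{lemma}

\noindent{\sc Step 3} (\emph{Upper bound for compact support}). Let $\mu$ be carried by a compact set $\Omega\subset U$, which we may take convex. Fix $\eta>0$. For $x\in\mathcal A\cap\Omega$, choose a rational symmetric matrix $S$ such that $S-H(x)$ is positive definite and $\Delta(S)\le\Delta(H(x))+\eta$. Then choose a rational $\rho>0$ such that the $\rho$-neighbourhood of $\Omega$ for $|\cdot|_S$ lies in $U$ and
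\begin{equation}\label{up}
\phi(x,c)\le\tfrac12|x-a|_S^2\quad\text{for every codeword }c=(a,y)\text{ with }|x-a|_S<\rho .
\end{equation}
This is again a closed condition on $x$. We obtain a countable Borel partition $(E_i)$ of $\mathcal A\cap\Omega$, with corresponding pairs $(S_i,\rho_i)$.

Given a finite subset of $\R^d$, add to it a fixed finite $\rho_i/2$-net of $\Omega$, delete the points outside $U$, and attach a subgradient to each remaining point. The point nearest to $x\in E_i$ for $|\cdot|_{S_i}$ is not deleted, and \eqref{up} applies to it. So Theorem~\ref{classical} gives
\[
\bar q(\mu_{|E_i})\le\zeta\Delta(S_i)\int_{E_i}h^\theta\dd\lambda_d\le q(\mu_{|E_i})+\eta\zeta\int_{E_i}h^\theta\dd\lambda_d .
\]
Let $K\subset\Omega\setminus\mathcal A$ be compact, and let $R=\Omega\setminus(K\cup E_1\cup\dots\cup E_N)$. Since $\lambda_d(K)=0$, Lemma~\ref{key} gives $\bar q(\mu_{|K})=0$. Applied to the compact set $\Omega$, it gives $\bar q(\mu_{|R})\le C\mu(R)^\theta$. By Lemma~\ref{basic}$(d)$,
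\[
\bar q(\mu)\le q(\mu)+\eta\zeta\int_\Omega h^\theta\dd\lambda_d+C\mu(R)^\theta .
\]
The integral is finite. By inner regularity, $\mu(R)$ can be made arbitrarily small. Hence $\bar q(\mu)\le q(\mu)$. Moreover $\bar q(\mu)<\infty$ by Lemma~\ref{key}. Together with Step~1, this proves $(b)$.

\medskip
\noindent{\sc Step 4} (\emph{Equivalence of $(i)$ and $(ii)$}). Assume $(ii)$. By Lemma~\ref{basic}$(d)$ and Step~3,
\[
\bar q(P)\le q(P_{|K})+\bar q(P_{|K^c}),\qquad q(P_{|K})<\infty .
\]
So $\bar q(P)$ is finite and at most $q(P)$, and Step~1 gives \eqref{Z}. Conversely, assume \eqref{Z}. Lemma~\ref{basic}$(d)$ and Step~1 give
\[
\limsup_nn^sD_n(P_{|K^c})\le Q_r(\phi_F,P)-Q_r(\phi_F,P_{|K}).
\]
The right side tends to $0$ as $K\uparrow U$.

\medskip
\noindent{\sc Step 5} (\emph{One codeword at a time}). Put
\[
D_n^0(\mu)=\inf_{0\le|\Gamma|\le n}\int\phi(\cdot,\Gamma_0\cup\Gamma)^p\dd\mu,\qquad M(\mu)=\sup_{n\ge0}(n+1)^sD_n^0(\mu).
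\]

\begin{proposition}\label{dual}
If $\int\phi_0^p\dd\mu<\infty$, then $2^{-1-s}\kappa(\mu)\le M(\mu)\le C_{r,d}\,\kappa(\mu)$.
\end{proposition}

\begin{proof}
Assume $M=M(\mu)<\infty$, and let $0\le g\le\phi_0$. Outside $\bigcup_{c\in\Gamma}\{\phi(\cdot,c)\le g\}$ we have $g\le\phi(\cdot,\Gamma_0\cup\Gamma)$. Therefore
\[
I(g)\le n\,m(g)+M(n+1)^{-s}\quad\text{for all }n\ge0 .
\]
If $m(g)=0$, then $I(g)=0$. Otherwise the choice $n=\lfloor I(g)/(2m(g))\rfloor$ gives $I(g)^{1+s}\le2^{1+s}M\,m(g)^s$. This is the first inequality.

Now assume $\kappa=\kappa(\mu)<\infty$. We add codewords to $\Gamma_0$ one by one, as in \cite{LP15}. Let $\Gamma_n$ be the quantizer after $n$ steps, and $u_n=\int\phi(\cdot,\Gamma_n)^p\dd\mu$. Taking $g=\phi_0$ and using $m(g)\le I(g)$, we get $u_0\le\kappa$. We stop if $u_n=0$. Otherwise take $g=\frac12\phi(\cdot,\Gamma_n)$. By the definition of $\kappa$, some codeword $c$ satisfies
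\[
\int_{\{\phi(\cdot,c)\le g\}}g^p\dd\mu\ge\tfrac12\kappa^{-1/s}(2^{-p}u_n)^{1+1/s}.
\]
Adding $c$ lowers the integrand of $u_n$ by at least $(2^p-1)g^p$ on this set. So $u_n-u_{n+1}\ge b\,\kappa^{-1/s}u_n^{1+1/s}$ with $b=b(r,d)>0$. If $u_{n+1}>0$, the convexity of $u\mapsto u^{-1/s}$ gives
\[
u_{n+1}^{-1/s}\ge u_n^{-1/s}+\tfrac bs\,\kappa^{-1/s}.
\]
Hence $D_n^0(\mu)\le\kappa(1+nb/s)^{-s}$ for all $n\ge0$.
\end{proof}

\noindent{\sc Step 6} (\emph{Equivalence of $(ii)$ and $(iii)$}). By Proposition~\ref{dual}, $(iii)$ means that $\inf_KM(P_{|K^c})=0$. This implies $(ii)$, because $D_{n+|\Gamma_0|}\le D_n^0$. Conversely, assume $(ii)$ and let $\ve>0$. There are $K$ and $n_0$ such that $(n+1)^sD_n^0(P_{|K^c})\le\ve$ for $n\ge n_0$. This remains true if $K$ is enlarged. Enlarge it until $n_0^s\int_{K^c}\phi_0^p\dd P\le\ve$. Then $M(P_{|K^c})\le\ve$, and the theorem is proved.\hfill$\Box$

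\section{Proofs of the results on moment conditions}\label{sec:weights}

\subsection{Proof of Theorem~\ref{weights}}

\noindent$(ii)\Rightarrow(i)$. Apply $(ii)$ to $P_{|K^c}$ and use Theorem~\ref{main}$(c)$.

\smallskip\noindent$(i)\Rightarrow(ii)$. If $(ii)$ fails, there are measures $\mu_j$ and integers $n_j$ with $\int W^p\dd\mu_j=1$ and $n_j^sD_{n_j}(\mu_j)\ge4^j$. The measure $\mu=\sum_{j\ge1}2^{-j}\mu_j$ is finite, and $\int W^p\dd\mu=1$. Each $D_n(\mu)$ is finite, while $\sup_nn^sD_n(\mu)=\infty$. So \eqref{Z} fails for $\mu/\mu(U)$.

\smallskip\noindent$(ii)\Rightarrow(iii)$. We may assume $\nu(U)=1$. Take $\mu=W^{-p}\nu$ and $n=\lceil(4A)^{1/s}\ve^{-d/2}\rceil$. Some $\Gamma$ with $|\Gamma|\le n$ satisfies
\[
\int\big(\phi(\cdot,\Gamma)/W\big)^p\dd\nu\le2An^{-s}\le\ve^p/2 .
\]
By Markov's inequality, $\nu(\phi(\cdot,\Gamma)\le\ve W)\ge\frac12$. So $\nu(\phi(\cdot,c)\le\ve W)\ge\frac1{2n}$ for some $c\in\Gamma$.

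\smallskip\noindent$(iii)\Rightarrow(ii)$. After decreasing $b$, condition $(iii)$ holds for all $\ve\le C_0$. Let $w=\int W^p\dd\mu<\infty$, and let $0\le g\le\phi_0$ with $I=I(g)>0$. Put
\[
\ve_k=2^k\big(I/(2w)\big)^{1/p},\qquad B_k=\{\ve_kW<g\le\ve_{k+1}W\}\qquad(k\ge0).
\]
The set $\{g\le\ve_0W\}$ contributes at most $I/2$ to $I$. If $B_k\neq\varnothing$, then $\ve_k\le C_0$, and $(iii)$ applied to $\nu=g^p\mu_{|B_k}$ gives $m(g)\ge b\,\ve_k^{d/2}\int_{B_k}g^p\dd\mu$. Summing over $k$,
\[
\frac I2\le\frac{m(g)}b\sum_{k\ge0}\ve_k^{-d/2}=C\,m(g)\Big(\frac wI\Big)^{1/s}.
\]
Thus $\kappa(\mu)\le Cw$. Since $D_{n+1}\le D_n^0$, Proposition~\ref{dual} gives $(ii)$.\hfill$\Box$

\subsection{Proof of Corollary~\ref{moments}}

\begin{lemma}\label{cover}
Let $V\ge1$ be Borel with $\phi_0\le C_0V$, and let $\psi\ge1$ be nondecreasing. Assume that, for all $j\ge0$ and $0<t\le C_02^j$, the set $\{V<2^{j+1}\}$ is covered by at most $N_j(2^j/t)^{d/2}$ Bregman balls of height $t$. If $\Sigma=\sum_jN_j\psi(2^j)^{-d/2}<\infty$, then $W=V\psi(V)$ is admissible.
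\end{lemma}

\begin{proof}
Let $\ve\in(0,1]$ and consider the shell $\{2^j\le V<2^{j+1}\}$. If $\ve\psi(2^j)\ge C_0$, then $\phi_0\le\ve W$ on it. Otherwise cover it by balls of height $t=\ve2^j\psi(2^j)$, and note that $t\le\ve W$ on the shell. So $U$ is covered by at most $1+\Sigma\ve^{-d/2}$ sets $\{\phi(\cdot,c)\le\ve W\}$. This implies Theorem~\ref{weights}$(iii)$.
\end{proof}

\noindent\emph{Proof of $(a)$.} Let $V(x)=(1+|x|)(1+|\nabla F(x)|)$. By convexity,
\begin{equation}\label{mono}
\phi(x,(a,y))\le\langle x-a,\nabla F(x)-y\rangle ,
\end{equation}
so $\phi_0\le C_0V$ for some $C_0$. The set $\{V<2^{j+1}\}$ is covered by the sets
\[
A_k=\{x\in U:|x|\le2^{k+1},\ |\nabla F(x)|\le2^{j+1-k}\},\qquad0\le k\le j .
\]
We cover $A_k$ by Dudley's method \cite{Du}. The map $z(x)=2^{-k-1}x+2^{k-j-1}\nabla F(x)$ sends $A_k$ into the ball of radius $2$. By \eqref{mono} and the inequality $4\langle u,v\rangle\le|u+v|^2$,
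\[
\phi\big(x,(a,\nabla F(a))\big)\le2^j|z(x)-z(a)|^2 .
\]
Split that ball into at most $C(2^j/t)^{d/2}$ pieces of diameter at most $(t/2^j)^{1/2}$. For each piece that meets $z(A_k)$, choose one point $a\in A_k$ mapped into it. The corresponding Bregman balls of height $t$ cover $A_k$. So Lemma~\ref{cover} applies with $N_j=C(j+1)$ and $\psi(v)=v^{\delta/p}$.

\medskip
\noindent\emph{Proof of $(b)$.} Let $f$ be one of the $f_i$. We claim that a bounded interval $J\subset U_i$, on which $f''$ is monotone and $\int_J\sqrt{f''}\le\sqrt t$, lies in one Bregman ball of height $t$ for $f$. By symmetry, assume that $f''$ is nonincreasing on $J$. For $x\le u$ in $J$ we have $(u-x)\sqrt{f''(u)}\le\int_x^u\sqrt{f''}$. So for $x\le a$ in $J$,
\[
\phi_f(x,a)=\int_x^a(u-x)f''(u)\dd u\le\frac12\Big(\int_x^a\sqrt{f''}\Big)^2\le t .
\]
For $x>a$ in $J$ we have $\phi_f(x,a)\le\frac12f''(a)(\sup J-a)^2$. This is at most $t$ if $a$ is close enough to $\sup J$, which proves the claim.

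The set $\{V<2^{j+1}\}$ lies in the product of the intervals
\[
J_i=\Big\{u\in U_i:\ \phi_{f_i}(u,a_i^0)+\Big(\int_{a_i^0}^u\sqrt{f_i''}\Big)^2\le C_02^{j+1}\Big\}.
\]
They are bounded, by strict convexity, and $\int_{J_i}\sqrt{f_i''}\le C2^{j/2}$. Split $U_i$, once and for all, into a compact interval and two end intervals on which $f_i''$ is monotone. On the compact interval $f_i''$ is bounded, so it is covered by $C(1+t^{-1/2})$ balls of height $t/d$. By the claim, the rest of $J_i$ is covered by $C(1+(2^j/t)^{1/2})$ such balls. For $t\le C_02^j$ the total is at most $C(2^j/t)^{1/2}$. A product of $d$ balls of height $t/d$ lies in a ball of height $t$ for $F$. So Lemma~\ref{cover} applies with $N_j=C$, and $\Sigma<\infty$ by \eqref{test}.\hfill$\Box$

\subsection{Proof of Proposition~\ref{obstruction}}

There are compact sets $K\subset O$ for which $v=\int_KW^{-d/2}\sqrt{\det H}\dd\lambda_d$ is finite and arbitrarily large. The measure $\mu$ with density $v^{-1}W^{-p-d/2}\sqrt{\det H}\,\mathbf 1_K$ satisfies
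\[
\int W^p\dd\mu=1,\qquad q(\mu)=\zeta v^{1-\theta}.
\]
By Theorem~\ref{main}$(a)$, for each $j$ we can choose $K$ and $n_j\ge j$ so that $n_j^sD_{n_j}(\mu)>4^j$.

By Lemma~\ref{basic}$(b)$, to quantize a measure on $K$ we need only base points in the convex hull of $K$. Their subgradients are bounded, so the corresponding functions $\phi(\cdot,\Gamma)^p$ are uniformly equicontinuous on $K$. Take a fine finite Borel partition of $K$, and move the mass of each piece to one of its points. This gives a finitely supported $\mu_j$ with $\int W^p\dd\mu_j\le2$ and $n_j^sD_{n_j}(\mu_j)>4^j$. The normalization of $\sum_j2^{-j}\mu_j$ has the required properties.\hfill$\Box$

\section{A dyadic criterion, and radial distributions}\label{sec:cubes}

We now make condition $(iii)$ of Theorem~\ref{main} explicit in two cases.
\begin{itemize}
\item \emph{Euclidean case}: $U=\R^d$, $F(x)=|x|^2$, $\Psi(x)=x$ and $\omega(\ell)=\ell^2$.
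\item \emph{Itakura--Saito case}: $U=(0,\infty)^d$, $F(x)=-\sum_i\log x_i$, $\Psi(x)=\log x$ and $\omega(\ell)=\min(\ell,\ell^2)$. Here all measures are carried by $(0,1]^d$. By scale invariance of the divergence, this covers every bounded support.
\end{itemize}
We take $\Gamma_0=\{\Psi^{-1}(0)\}$. Let $\mathcal D$ be the family of dyadic cubes $T=2^k(z+[0,1)^d)$, with $k\in\mathbb Z$ and $z\in\mathbb Z^d$, whose closure does not contain $0$. Let $\ell_T$ be the side of $T$, and set
\[
w(T)=\omega(\ell_T)^{r/2}\mu(\Psi^{-1}(T)),\qquad N(\tau)=\#\{T\in\mathcal D:w(T)>\tau\},\qquad[\mu]=\sup_{\tau>0}\tau N(\tau)^{1+r/d}.
\]
Set functions of this kind were used in \cite{KNZ} to compute the quantization dimension of compactly supported measures.

\begin{theorem}[Dyadic criterion]\label{cubes}
In either case, let $\int\phi_0^{r/2}\dd P<\infty$. Then \eqref{Z} holds if and only if
\[
\lim_{R\to\infty}\big[P_{|\{|\Psi|>R\}}\big]=0 .
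\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main}$(c)$ and Proposition~\ref{dual}, it suffices to prove that $\kappa(\mu)\le C[\mu]$ and $[\mu]\le CM(\mu)$. We work in the coordinates $u=\Psi(x)$, with the sup norm $\|\cdot\|$. For some $b>0$, we have:
\begin{itemize}
\item[$(1)$] $\phi(u,a)\ge b\,\omega(\|u-a\|)$ for all $u$ and $a$;
\item[$(2)$] every cube of side $\ell$ lies in a Bregman ball of height $d\,\omega(\ell)$;
\item[$(3)$] $\phi_0(u)\le d\,\omega(\|u\|)$ for $\mu$-almost every $u$.
\end{itemize}
This is clear in the Euclidean case. In the other case, $\phi(u,a)=\sum_i(e^{v_i}-1-v_i)$ with $v=u-a$. Each term is at least $b\,\omega(|v_i|)$, and it is at most $\omega(|v_i|)$ if $v_i\le0$. For $(2)$, place the codeword at the upper corner of the cube.

\smallskip
\noindent{\sc Step 1} (\emph{$\kappa(\mu)\le C[\mu]$}). Let $0\le g\le\phi_0$. If $g(u)>0$, let $\ell$ be the largest power of $2$ with $d\,\omega(\ell)<g(u)$, so that $g(u)\le4d\,\omega(\ell)$. Let $T(u)$ be the dyadic cube of side $\ell$ containing $u$. By $(3)$, for $\mu$-almost every such $u$ we have $\ell<\|u\|$, hence $T(u)\in\mathcal D$. The integral of $g^p$ over $\{u:T(u)=T\}$ is at most $(4d)^pw(T)$. By $(2)$ it is also at most $m(g)$. Therefore
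\[
I(g)\le C\sum_{T\in\mathcal D}\min(m(g),w(T))=C\int_0^{m(g)}N(\tau)\dd\tau\le C[\mu]^\theta m(g)^{1-\theta}.
\]
Raising this to the power $1+s$ gives the claim.

\smallskip
\noindent{\sc Step 2} (\emph{Families with bounded overlap}). Let $M=M(\mu)<\infty$, and let $2T$ be the closed cube concentric with $T$ of side $2\ell_T$. Consider $k\ge1$ cubes $T\in\mathcal D$ with $w(T)>\tau$, such that each point lies in at most $L$ of the cubes $2T$. We show that
\begin{equation}\label{overlap}
k\le C_L(M/\tau)^\theta .
\end{equation}
Let $|\Gamma|\le n=\lfloor k/(2L)\rfloor$. No cube $2T$ contains $0$, so at least $k/2$ of them contain no point of $\Gamma_0\cup\Gamma$. On the corresponding cubes $T$, $(1)$ gives $\phi(\cdot,\Gamma_0\cup\Gamma)\ge\frac b4\omega(\ell_T)$. Hence
\[
\frac k{2L}\Big(\frac b4\Big)^p\tau\le D_n^0(\mu)\le M\Big(\frac{2L}k\Big)^s,
\]
which is \eqref{overlap}.

\smallskip
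\noindent{\sc Step 3} (\emph{$[\mu]\le CM$}). The \emph{neighbours} of $T$ are the $3^d$ dyadic cubes of the same side that touch it, including $T$. Define $\Lambda$ by $\Lambda^\theta=2\cdot3^d$. Split the cubes counted by $N(\tau)$ into three classes.

The first class consists of the cubes with a neighbour outside $\mathcal D$. For these, $2T\subset\{\frac12\ell_T\le\|u\|\le\frac52\ell_T\}$, so the cubes $2T$ have bounded overlap.

The second class consists of the remaining cubes whose neighbours all satisfy $w\le\Lambda\tau$. Suppose that $T$ and $T'$ are in this class, that $2T$ meets $2T'$, and that $\ell_{T'}\le\ell_T/4$. Then $T'$ lies in the union of the neighbours of $T$, so
\[
\tau\,\omega(\ell_{T'})^{-p}\le3^d\Lambda\tau\,\omega(\ell_T)^{-p}.
\]
Since $\ell_T/\ell_{T'}\le\omega(\ell_T)/\omega(\ell_{T'})$, the ratio of the sides is bounded in terms of $r$ and $d$. Again the cubes $2T$ have bounded overlap.

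Every other cube has a neighbour counted by $N(\Lambda\tau)$. With \eqref{overlap}, this gives
\[
N(\tau)\le C(M/\tau)^\theta+3^dN(\Lambda\tau).
\]
By $(1)$, $w(T)\le b^{-p}\int\phi_0^p\dd\mu$ for all $T\in\mathcal D$, so $N(\tau)=0$ for large $\tau$. Iterating, we get $N(\tau)\le2C(M/\tau)^\theta$.
\end{proof}

For a general $F$ we do not have such a count, and the criterion remains Theorem~\ref{main}$(c)$. We end with the question of \cite{BP} on radial distributions.

\begin{proposition}[Radial distributions]\label{radial}
$(a)$ Let $F$ be convex on $\R^d$ with Lipschitz gradient. If $P$ satisfies \eqref{Z} for $|x|^2$, then it satisfies \eqref{Z} for $F$. In particular, the radial refinements of \cite{LP23} extend to $F$ whenever $\int h^{d/(d+r)}\dd\lambda_d<\infty$.

\smallskip\noindent
$(b)$ Let $d\ge2$. There are a smooth $F$ on $\R^d$ with bounded positive definite Hessian, and a law $P$ with a radial decreasing density, such that
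\[
\E|X|^r<\infty,\qquad0<Q_r(\phi_F,P)<\infty,\qquad\lim_nn^{1/d}e_{r,n}(P,\phi_F)=\infty .
\]
\end{proposition}

\begin{proof}
$(a)$ Since $\phi_F(x,a)\le C|x-a|^2$, condition $(ii)$ of Theorem~\ref{main}$(c)$ passes from $|x|^2$ to $F$.

$(b)$ Take $F(x)=x_1^2+\sum_{i\ge2}f(x_i)$ with $f''(u)=e^{-u^2}$. Take $h$ proportional to
\[
(e+|x|)^{-d-r}\big(\log(e+|x|)\big)^{-\alpha},\qquad1<\alpha<1+s .
\]
Then $\E|X|^r<\infty$. Also $q(P)<\infty$, because $h^\theta\le C(e+|x_1|)^{-d}$ and $\Delta(H)$ is a Gaussian function of $(x_2,\dots,x_d)$.

Let $|\Gamma|\le n$. Among the disjoint intervals $[3\cdot4^{j-1},3\cdot4^j)$, $1\le j\le2n$, at least $n$ contain no first coordinate of a point of $\Gamma$. For each such $j$, the bound $\phi_F(x,a)\ge(x_1-a_1)^2$ gives $\phi(x,\Gamma)^p\ge4^{(j-1)r}$ on the slab $\{4^j\le x_1\le2\cdot4^j\}$. This slab has mass at least $C^{-1}4^{-jr}j^{-\alpha}$. Hence $n^sD_n(P)\ge C^{-1}n^{1+s-\alpha}\to\infty$.
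\end{proof}

\section*{Appendix: Proof of the random quantization lemma}

\noindent{\sc Step 1} (\emph{A strongly convex extension}). Let $\widetilde F$ be the supremum on $\R^d$ of the affine functions $F(a)+\langle y,\cdot-a\rangle$ with $a\in\Omega$ and $y\in\partial F(a)$. It is convex and Lipschitz, and it equals $F$ on $\Omega$. Put $G=\widetilde F+\frac12|\cdot|^2$ and
\[
\Phi(x,y)=\sup_{z\in\R^d}\big\{G(x)-G(z)+\langle y,z-x\rangle\big\}=G(x)+G^*(y)-\langle x,y\rangle .
\]
This function is finite, continuous, nonnegative and convex in $y$. The supremum is attained, precisely at the point $a$ with $y\in\partial G(a)$. Then $y-a\in\partial\widetilde F(a)$ and
\[
\Phi(x,y)=\widetilde F(x)-\widetilde F(a)-\langle y-a,x-a\rangle+\tfrac12|x-a|^2 .
\]
By Lemma~\ref{basic}$(b)$, for each $y\in\R^d$ there is a codeword $c$ with $\phi(\cdot,c)\le\Phi(\cdot,y)$ on $\Omega$. So, for any random vectors $Y_1,\dots,Y_n$,
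\begin{equation}\label{random}
D_n(\mu)\le\int_K\E\min_{i\le n}\Phi(x,Y_i)^p\,\mu(\mathrm{d}x).
\end{equation}
Taking $z=x+y/|y|$ shows that $\Phi(x,y)\ge|y|-C$ for $x\in\Omega$. Hence there is a ball $B$, depending only on $F$ and $\Omega$, that contains $\{y:\Phi(x,y)\le1\}$ for all $x\in\Omega$.

\medskip
\noindent{\sc Step 2} (\emph{Good slopes and good positions}). Fix $x\in K$, $y_0\in\partial G(x)$ and $t\in(0,1]$. Let
\[
T=\{w:\Phi(x,y_0+w)\le t\},\qquad T^\circ=\{v:\langle v,w\rangle\le1\text{ for all }w\in T\}.
\]
The set $T$ is compact and convex, and $y_0+T\subset B$. Since $G(z)\ge G(x)+\langle y_0,z-x\rangle+\frac12|z-x|^2$, we have $\Phi(x,y_0+w)\le\frac12|w|^2$. So $T$ contains the ball of radius $\sqrt{2t}$ about $0$, and $\frac t2T^\circ$ lies in the ball of radius $\sqrt t$ about $0$. We claim that
\begin{equation}\label{polar}
v\in\tfrac t2T^\circ\ \text{ and }\ y\in\partial G(x+v)\quad\Longrightarrow\quad\Phi(x,y)\le t .
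\end{equation}
Indeed, put $\sigma=\Phi(x,y)$. Then $\sigma=G(x)-G(x+v)+\langle y,v\rangle\le\langle y-y_0,v\rangle$. If $\sigma>t$, convexity and $\Phi(x,y_0)=0$ show that $w=\frac t\sigma(y-y_0)$ belongs to $T$. But $\langle w,v\rangle\ge t$, which contradicts $v\in\frac t2T^\circ$.

We also need a weak form of Mahler's inequality:
\begin{equation}\label{mahler}
\lambda_d(T)\lambda_d(T^\circ)\ge m_d>0,
\end{equation}
where $m_d$ depends only on $d$. By John's theorem, $z+E\subset T\subset z+dE$ for some point $z$ and some centred ellipsoid $E$. Since $0\in T$, we get $T\subset2dE$, hence $T^\circ\supset(2d)^{-1}E^\circ$. The product $\lambda_d(E)\lambda_d(E^\circ)$ depends only on $d$, and \eqref{mahler} follows.

\medskip
\noindent{\sc Step 3} (\emph{Sampling}). Let $O\subset\R^d$ be a bounded open set containing $K$. Choose $t_0\in(0,1]$ so that $O$ contains the closed $\sqrt{t_0}$-neighbourhood of $K$. Define a random vector $Y$ as follows. With probability $\frac12$ it is uniform on $B$. With probability $\frac12$ it equals $\nabla G(Z)$, where $Z$ is uniform on $O$; this gradient exists almost surely. For $x\in K$ and $t\le t_0$, \eqref{polar}, the arithmetic--geometric mean inequality and \eqref{mahler} give
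\[
\mathbb P\big(\Phi(x,Y)\le t\big)\ge\frac12\Big(\frac{\lambda_d(T)}{\lambda_d(B)}+\frac{(t/2)^d\lambda_d(T^\circ)}{\lambda_d(O)}\Big)\ge\beta t^{d/2},\qquad
\beta=\Big(\frac{2^{-d}m_d}{\lambda_d(B)\lambda_d(O)}\Big)^{1/2}.
\]
Since $Y$ is bounded, there is $t_1<\infty$ with $\Phi(x,Y)\le t_1$ for all $x\in K$. For independent copies $Y_i$ of $Y$, we obtain
\[
\E\min_{i\le n}\Phi(x,Y_i)^p\le\int_0^\infty pt^{p-1}e^{-n\beta t^{d/2}}\dd t+t_1^pe^{-n\beta t_0^{d/2}}
=C_s(n\beta)^{-s}+t_1^pe^{-n\beta t_0^{d/2}},
\]
where $C_s=\int_0^\infty e^{-u^{1/s}}\dd u$. By \eqref{random},
\[
\limsup_nn^sD_n(\mu)\le C_s\beta^{-s}\mu(K)=A\,\mu(K)\,\lambda_d(O)^{s/2},
\]
where $A$ depends only on $F$, $\Omega$ and $r$. Taking the infimum over $O$ proves Lemma~\ref{key}.\hfill$\Box$

\end{document}
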